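\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\bs}{\operatorname{bs}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Relative discrepancy of hypergraphs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\bs(k)$ be the least $m\ge 2$ such that, among any $m$ $k$-uniform hypergraphs of moderate density on $n$ vertices, some two have relative discrepancy $\Omega(n^{(k+1)/2})$. Luong-Le, Tran, and Yang prove that $\min\{k,3\}\le \bs(k)\le g(k)+2$, where $g(k)$ measures how far a non-constant symmetric Boolean function of at most $k$ variables can fall short of full degree.

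We give a short proof of both inequalities. For the upper bound, Ramsey's theorem and the triangle inequality take the place of inclusion matrices, harmonic analysis on the slice, and a stability argument. For the lower bound, a parity construction takes the place of the existence theorem for designs. The proof also gives polynomial dependence on the densities.
\end{abstract}

\maketitle

\section{Introduction}

A basic theme of discrepancy theory is that a discrete structure cannot be spread out perfectly evenly. Erd\H{o}s and Spencer \cite{ES71} show that every $k$-uniform hypergraph of density $1/2$ on $n$ vertices has a vertex subset whose edge count is $\Omega(n^{(k+1)/2})$ away from its expected value. Other densities are treated in \cite{EGPS88,BS06}.

Bollob\'as and Scott \cite{BS11} extend the question to pairs. If $G$ and $H$ are $k$-uniform hypergraphs on $[n]$ with densities $p$ and $q$, then a uniformly random copy $H'$ of $H$ on $[n]$ shares on average $pq\binom nk$ edges with $G$. The \emph{relative discrepancy} is the largest deviation from this average:
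\[
\disc(G,H)=\max_{H'}\Big||E(G)\cap E(H')|-pq\binom nk\Big|.
\]
For $k\ge2$, let $\bs(k)$ be the least $m\ge 2$ with the following property: for each $\gamma>0$ there is $c>0$ such that, for large $n$, among any $m$ $k$-uniform hypergraphs on $[n]$ with densities in $(\gamma,1-\gamma)$, some two have relative discrepancy at least $cn^{(k+1)/2}$. Bollob\'as and Scott \cite{BS11,BS15} prove that $\bs(2)=2$, $\bs(3)\ge3$, and $\bs(k)\le k+1$. Luong-Le, Tran, and Yang \cite{LTY25} obtain a far better upper bound, which involves the following quantity.

\begin{definition}\label{defn:gap}
For $k\ge 2$, let $g(k)$ be the least $g\ge0$ such that, for every $m\in[k]$ and every non-constant $(\alpha_0,\ldots,\alpha_m)\in\{0,1\}^{m+1}$, we have\footnote{This is \cite[Definition 1.1]{LTY25}. The restriction $r\ge1$ is implicit there, and the case $m=1$ that we have added always holds.}
\[
\sum_{i=0}^r(-1)^i\binom ri\alpha_i\ne0\quad\text{for some $r$ with }\max\{1,m-g\}\le r\le m.
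\]
\end{definition}

If these sums vanish for all $r\in[m]$, then $\alpha_0=\cdots=\alpha_m$ by induction. Hence $g(k)\le k-1$.

\begin{theorem}[{\cite[Theorem 1.2]{LTY25}}]\label{thm:main}
For every $k\ge2$, we have $\min\{k,3\}\le\bs(k)\le g(k)+2$.
\end{theorem}

The function $g$ comes from the work of von zur Gathen and Roche \cite{GR97} on the degree of symmetric Boolean functions. As explained in \cite{LTY25}, their results turn Theorem~\ref{thm:main} into $\bs(k)=3$ for $3\le k\le13$ and, with the prime gap bound of \cite{BHP01}, into $\bs(k)=O(k^{0.525})$. A recent preprint of Sun and Wang \cite{SW26} gives $g(k)=O(k^{1/3}(\log k)^{2/3})$, and so the same bound for $\bs(k)$.

The purpose of this paper is to give a short proof of Theorem~\ref{thm:main}. We obtain the upper bound in the following quantitative form.

\begin{theorem}\label{thm:upper}
For every $k\ge2$ there is $C=C(k)$ such that the following holds for $0<\gamma<1/2$ and $n\ge\gamma^{-C}$. Among any $g(k)+2$ $k$-uniform hypergraphs on $[n]$ with densities in $(\gamma,1-\gamma)$, some two have relative discrepancy at least $\gamma^Cn^{(k+1)/2}$.
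\end{theorem}

\subsection{Proof overview}
Bollob\'as and Scott \cite{BS15} attach to a hypergraph $G$ a vector $(W_1(G),\ldots,W_k(G))$, and show that two hypergraphs have large relative discrepancy if their vectors are large in a common coordinate. Put $\ell=k-g(k)$. By the pigeonhole principle, it is enough to show that moderate density forces one of $W_\ell(G),\ldots,W_k(G)$ to be large. This reduction is that of \cite{LTY25}, and so is the idea of detecting these coordinates on an unavoidable pattern in the sense of Fox and Sudakov \cite{FS08}.

The main difficulty in \cite{LTY25} is to pass between $G$ and a pattern of bounded size inside it. There, a hypergraph with small $W_\ell,\ldots,W_k$ is approximated by a function of low degree, using an orthogonal basis of harmonic polynomials. Functions of low degree are characterised through ranks of inclusion matrices. A robust Fox--Sudakov theorem then finds a pattern that avoids the errors of the approximation.

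We work instead with the $\ell$-fold differences of the indicator function of $G$. Each involves only $k+\ell$ vertices and is an \emph{integer}, so it suffices to count those that are non-zero, and nothing has to be approximated. There are three steps.
\begin{itemize}
\item[(i)] With probability bounded away from zero, a random sample of bounded size contains a non-constant pattern (Proposition~\ref{prop:sample}).
\item[(ii)] Every non-constant pattern has a non-zero $\ell$-fold difference (Lemma~\ref{lem:pattern}). With (i), this shows that a positive proportion of all $\ell$-fold differences are non-zero.
\item[(iii)] By the triangle inequality, the mean absolute value of an $\ell$-fold difference is at most $k!\max_{r\ge\ell}W_r(G)+O_k(1/n)$ (Lemma~\ref{lem:telescope}).
\end{itemize}

For the lower bound, \cite{LTY25} uses the existence of designs \cite{Kee14,GKLO23} to find a pair with discrepancy exactly zero. Theorem~\ref{thm:main} only requires discrepancy $o(n^{(k+1)/2})$, and a parity construction achieves $O(n^{k/2})$.

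Besides Ramsey's theorem and the inequalities of Jensen and Hoeffding, we quote only the inequality of Bollob\'as and Scott, which is also the starting point of \cite{LTY25}. For completeness, the appendix derives it in a few lines from the Bohnenblust--Hille inequality.

\subsection{Notation and organisation}
We write $[n]=\{1,\ldots,n\}$. A function on $V^k$ is \emph{symmetric} if permuting its arguments does not change it. For a $k$-uniform hypergraph $G$ on $V$, the symmetric function $\one_G\colon V^k\to\{0,1\}$ equals $1$ at $(x_1,\ldots,x_k)$ exactly when $\{x_1,\ldots,x_k\}$ is an edge. In particular, it vanishes on tuples with a repeated entry. Unless stated otherwise, random elements of $V$ are uniform and independent.

Section~\ref{sec:W} treats differences and $W$-vectors, and Section~\ref{sec:patterns} finds patterns in a random sample. Both bounds of Theorem~\ref{thm:main} are proved in Section~\ref{sec:proofs}.

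\section{\texorpdfstring{The $W$-vectors}{The W-vectors}}\label{sec:W}

Let $V$ be a finite set, $f\colon V^k\to\mathbb R$, and $r\in[k]$. For $x\in V^k$, $y\in V^r$ and $S\subseteq[r]$, let $x^S$ be obtained from $x$ by replacing $x_i$ with $y_i$ for each $i\in S$. The \emph{$r$-fold difference} of $f$ is
\[
\Delta_rf(x;y)=\sum_{S\subseteq[r]}(-1)^{|S|}f(x^S).
\]
If $x_i=y_i$ for some $i\in[r]$, then the terms cancel in pairs and the difference is zero. If $r<k$, and $x'$ is obtained from $x$ by replacing $x_{r+1}$ with $y_{r+1}$, then
\begin{equation}\label{eq:recursion}
\Delta_{r+1}f(x;y,y_{r+1})=\Delta_rf(x;y)-\Delta_rf(x';y).
\end{equation}

\begin{definition}
For $f\colon V^k\to\mathbb R$ and $r\in[k]$, let
\[
D_r(f)=\underset{x,y}{\E}\,\big|\Delta_rf(x;y)\big|
\quad\text{and}\quad
w_r(f)=\underset{x_1,\ldots,x_r,y}{\E}\,\Big|\underset{x_{r+1},\ldots,x_k}{\E}\Delta_rf(x;y)\Big|.
\]
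For a $k$-uniform hypergraph $G$ on $n\ge2k$ vertices, define $W_r(G)$ in the same way as $w_r(\one_G)$, but with the $k+r$ vertices drawn without replacement.
\end{definition}

By \cite[Lemma 8]{BS15}, these are the coordinates of the $W$-vector of Bollob\'as and Scott. We have $|\Delta_r\one_G|\le 2^r$, and in each of the two expectations defining $w_r(\one_G)$ a vertex is repeated with probability $O_k(1/n)$. Therefore
\begin{equation}\label{eq:replacement}
W_r(G)=w_r(\one_G)+O_k(1/n).
\end{equation}

\begin{lemma}[{\cite[Theorem 3]{BS15}}]\label{lem:BS}
There is $c_k>0$ such that, for all $k$-uniform hypergraphs $G,H$ on $n\ge2k$ vertices and all $r\in[k]$,
\[
\disc(G,H)\ge c_kn^{(k+1)/2}\,W_r(G)W_r(H).
\]
\end{lemma}

The next lemma replaces the stability argument of \cite{LTY25}. Its proof adapts the path argument that Bollob\'as and Scott use for \cite[Lemma 9 and Proposition 10]{BS15}.

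\begin{lemma}\label{lem:telescope}
If $f\colon V^k\to\mathbb R$ is symmetric and $\ell\in[k]$, then $D_\ell(f)\le k!\max_{\ell\le r\le k}w_r(f)$.
\end{lemma}

\begin{proof}
Let $r<k$ and fix $x_1,\ldots,x_r$ and $y\in V^r$. The function $h(z)=\Delta_rf(x_1,\ldots,x_r,z;y)$ is symmetric on $V^{k-r}$. Take independent random $z,z'\in V^{k-r}$, and pass from $z$ to $z'$ one coordinate at a time. By symmetry, the $k-r$ increments of $h$ all have the same distribution, so
\[
\E|h(z)|\le|\E h|+\E|h(z)-h(z')|\le|\E h|+(k-r)\,\E\big|h(z)-h(z_1',z_2,\ldots,z_{k-r})\big|.
\]
Averaging over $x_1,\ldots,x_r,y$ and using \eqref{eq:recursion} gives
\[
D_r(f)\le w_r(f)+(k-r)D_{r+1}(f).
\]
Since $D_k(f)=w_k(f)$, iteration yields $D_\ell(f)\le(k-\ell)!\sum_{r=\ell}^kw_r(f)$, and the lemma follows.
\end{proof}

\section{Unavoidable patterns}\label{sec:patterns}

For us, a \emph{pattern} is a symmetric function $\phi\colon\Sigma^k\to\{0,1\}$ on a finite alphabet $\Sigma$. One may think of the letters as the parts of a hypergraph in which membership of a $k$-set depends only on how many vertices it has in each part. Fox and Sudakov \cite{FS08} prove that large hypergraphs of moderate density contain non-constant patterns with $k$ parts. We can afford $2k$ parts, and then two standard arguments suffice: the convexity count of complete $k$-partite hypergraphs, which goes back to Erd\H{o}s \cite{Erd64}, and Ramsey's theorem.

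\begin{proposition}\label{prop:sample}
For every $k\ge2$ there is $s=s(k)$ such that the following holds. Let $f\colon V^k\to\{0,1\}$ be symmetric with mean $\rho$, and fill the cells $(c,j)\in[2k]\times[s]$ of an array with independent random elements $v_{c,j}\in V$. With probability at least $(\rho(1-\rho))^{s^k}$, there are entries $u_i(c)$, for $i\in[k]$ and $c\in[2k]$, taken from distinct cells, such that
\begin{equation}\label{eq:phi}
\phi(c_1,\ldots,c_k)=f\big(u_1(c_1),\ldots,u_k(c_k)\big)
\end{equation}
is a non-constant pattern on the alphabet $[2k]$.
\end{proposition}

\begin{proof}
By Ramsey's theorem, we can choose $s$ so that every colouring of the $k$-subsets of $[s]$ with $2^{(2k)^k}$ colours has a monochromatic set of size $2k^2$. Consider the event that
\begin{equation}\label{eq:boxes}
f(v_{1,j_1},\ldots,v_{k,j_k})=1\quad\text{and}\quad f(v_{k+1,j_1},\ldots,v_{2k,j_k})=0\quad\text{for all }j_1,\ldots,j_k\in[s].
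\end{equation}
Let $P_i$ be the probability that the first equality holds for all $j_1,\ldots,j_i\in[s]$ when $j_{i+1}=\cdots=j_k=1$, so that $P_0=\rho$. Given all rows other than the $i$th, the $s$ values of $j_i$ impose independent and equally likely conditions. Hence $P_i\ge P_{i-1}^s$ by Jensen's inequality, and $P_k\ge\rho^{s^k}$. The same argument applies to $1-f$ and the last $k$ rows, which are independent of the first $k$. Thus \eqref{eq:boxes} has probability at least $(\rho(1-\rho))^{s^k}$.

Suppose that \eqref{eq:boxes} holds. Colour each set of columns $\{j_1<\cdots<j_k\}$ by the function
\[
(c_1,\ldots,c_k)\mapsto f(v_{c_1,j_1},\ldots,v_{c_k,j_k})\qquad\text{on }[2k]^k.
\]
Take a monochromatic set of $2k^2$ columns, with colour $\psi$, and cut it into $2k$ consecutive blocks of size $k$. Let $u_i(c)$ be the entry in row $c$ and in the $i$th column of the $c$th block.

The arguments of $f$ in \eqref{eq:phi} lie in distinct columns, and sorting them by column also sorts them by row. As $f$ is symmetric, $\phi(c_1,\ldots,c_k)$ is therefore the value of $\psi$ at the non-decreasing rearrangement of $(c_1,\ldots,c_k)$. So $\phi$ is symmetric. Finally, \eqref{eq:boxes} gives $\phi(1,\ldots,k)=1$ and $\phi(k+1,\ldots,2k)=0$.
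\end{proof}

\section{Completion of the proof}\label{sec:proofs}

\subsection{Pairs with small discrepancy}
We have $\bs(k)\ge2$ by definition, so the next proposition gives the lower bound in Theorem~\ref{thm:main}. The hypergraph $H$ is the one used in \cite{LTY25}, and in \cite{BS15} for $k=3$. Only the choice of $G$ differs.

\begin{proposition}\label{prop:lower}
For every $k\ge3$ there is $\gamma>0$ such that, for all large $n$, there are $k$-uniform hypergraphs $G,H$ on $[n]$ with densities in $(\gamma,1-\gamma)$ and $\disc(G,H)\le kn^{k/2}$.
\end{proposition}

\begin{proof}
Split $[n]$ as evenly as possible into $k-1$ parts, and let $H$ consist of the $k$-sets that meet every part. Both these sets and the $k$-sets lying inside a single part form a positive proportion of all $k$-sets. So the density of $H$ is bounded away from $0$ and $1$.

Next, form the pairs $\{1,2\},\{3,4\},\ldots$. Let $\mathcal L$ be the family of $k$-sets that contain a pair or, if $n$ is odd, the unpaired vertex. Then $|\mathcal L|\le n^{k-1}$. For a $k$-set $R\notin\mathcal L$, put $\sigma(R)=(-1)^{\sum_{v\in R}v}$, and for $R\in\mathcal L$, let the $\sigma(R)$ be independent uniformly random signs. The edges of $G$ are the sets $R$ with $\sigma(R)=1$.

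For every $(k-1)$-set $S$,
\begin{equation}\label{eq:cancel}
\sum_{R\supset S,\ R\notin\mathcal L}\sigma(R)=0,
\end{equation}
because exchanging the vertex of $R\setminus S$ with its partner is a sign-reversing involution on the terms. Summing over all $S$ shows that exactly half of the sets outside $\mathcal L$ are edges, so $G$ has density $1/2+O_k(1/n)$.

Let $H'$ be a copy of $H$ on $[n]$. Sum \eqref{eq:cancel} over the sets $S$ with one vertex in each part of $H'$. An edge of $H'$ contains exactly two such sets, and a non-edge contains none. Hence the signs of the edges of $H'$ outside $\mathcal L$ add up to zero, and
\[
2|E(G)\cap E(H')|-e(H)=\sum_{R\in E(H')}\sigma(R)=\sum_{R\in E(H')\cap\mathcal L}\sigma(R).
\]
By Hoeffding's inequality, the last sum exceeds $kn^{k/2}$ in absolute value with probability at most $2e^{-k^2n/2}$. There are at most $k^n$ copies $H'$, so for some choice of the signs this happens for none of them. All the numbers $|E(G)\cap E(H')|$ then lie in an interval of length $kn^{k/2}$. Their average lies in the same interval, and so $\disc(G,H)\le kn^{k/2}$.
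\end{proof}

\begin{remark}
Proposition~\ref{prop:lower} does not recover the exact equality $\disc(G,H)=0$ of \cite[Proposition 4.1]{LTY25}, which Theorem~\ref{thm:main} does not need. For odd $k\ge 3$ and even $n$, however, that too is easy. Take $A,B\subset[n]$ of size $n/2$. Let $G$ consist of the $k$-sets inside $A$ or inside $A^c$, and let $H$ consist of the $k$-sets with a majority of their vertices in $B$. Since $|A\cap B|=|A^c\cap B^c|$ and $|A\cap B^c|=|A^c\cap B|$, some permutation exchanges both $A$ with $A^c$ and $B$ with $B^c$. It preserves $G$ and takes $H$ to its complement, so $|E(G)\cap E(H)|=e(G)/2$ for every choice of $B$.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:upper}}
Throughout this subsection, $\ell=k-g(k)\ge1$. The remaining ingredient is the following counterpart of \cite[Lemma 4.3]{LTY25}.

\begin{lemma}\label{lem:pattern}
If $\phi\colon\Sigma^k\to\{0,1\}$ is a non-constant pattern, then $\Delta_\ell\phi$ is not identically zero.
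\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:upper} assuming Lemma~\ref{lem:pattern}]
Let $G$ have density $p\in(\gamma,1-\gamma)$, and let $\rho$ be the mean of $f=\one_G$. For $n\ge k^2$ we have $p/2\le\rho\le p$, and hence $\rho(1-\rho)\ge\gamma^2/2\ge\gamma^3$.

Apply Proposition~\ref{prop:sample} to $f$. Whenever the array contains a non-constant pattern $\phi$, Lemma~\ref{lem:pattern} provides $c\in[2k]^k$ and $d\in[2k]^\ell$ with
\[
\Delta_\ell f\big(u_1(c_1),\ldots,u_k(c_k);u_1(d_1),\ldots,u_\ell(d_\ell)\big)=\Delta_\ell\phi(c;d)\ne0.
\]
Necessarily $c_i\ne d_i$ for all $i\in[\ell]$, so these $k+\ell$ entries come from distinct cells. On the other hand, the entries in a fixed list of $k+\ell$ distinct cells are independent and uniform. As $\Delta_\ell f$ takes integer values, it is non-zero on them with probability at most $D_\ell(f)$. There are at most $(2ks)^{2k}$ such lists, so the union bound gives
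\[
\gamma^{3s^k}\le(2ks)^{2k}D_\ell(f).
\]
By Lemma~\ref{lem:telescope} and \eqref{eq:replacement},
\[
\max_{\ell\le r\le k}W_r(G)\ge\frac{\gamma^{3s^k}}{k!\,(2ks)^{2k}}-O_k(1/n).
\]
Since $\gamma<1/2$, the right-hand side is at least $\gamma^{C_1}$ for some $C_1=C_1(k)$, provided that $n\ge\gamma^{-C}$ and $C=C(k)$ is large enough.

Only $g(k)+1$ values of $r$ are available. So among $g(k)+2$ hypergraphs there are two, $G$ and $H$, with $W_r(G),W_r(H)\ge\gamma^{C_1}$ for the same $r$. Lemma~\ref{lem:BS} now gives $\disc(G,H)\ge c_k\gamma^{2C_1}n^{(k+1)/2}$, which is at least $\gamma^Cn^{(k+1)/2}$ for large enough $C$.
\end{proof}

It remains to prove the lemma. In \cite{LTY25}, patterns are reduced to the case of two parts by an induction that passes to links. Here a single extremal choice does this. We write tuples as words, with $a^i$ standing for $i$ copies of the letter $a$.

\begin{proof}[Proof of Lemma~\ref{lem:pattern}]
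Fix a letter $a$. Replacing $\phi$ with $1-\phi$ only changes the signs of the differences, so we may assume that $\phi(a^k)=0$. Choose a word $z$ with $\phi(z)=1$ and a letter $b\ne a$ so that the number $m$ of entries of $z$ lying in $\{a,b\}$ is as large as possible. Let $t$ be the word formed by the other $k-m$ entries of $z$, and put
\[
\alpha_i=\phi(t\,b^ia^{m-i})\qquad\text{for }0\le i\le m.
\]
One of these words is a rearrangement of $z$, so some $\alpha_i$ equals $1$. Also $\alpha_0=0$. For $m=k$ this is our assumption, and for $m<k$ it follows from maximality, as $ta^m$ has more than $m$ entries in $\{a,t_1\}$. Thus $(\alpha_0,\ldots,\alpha_m)$ is non-constant, and Definition~\ref{defn:gap} gives $r\in[m]$ with $r\ge m-g(k)$ and $\sum_{i=0}^r(-1)^i\binom ri\alpha_i\ne0$.

Now take $x=ta^m$ and $y=a^{k-m}b^r$. If $S\subseteq[k-m+r]$ meets $[k-m]$, then $x^S$ has more than $m$ entries in $\{a,b\}$, and so $\phi(x^S)=0$ by maximality. Otherwise $\phi(x^S)=\alpha_{|S|}$. Therefore
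\[
\Delta_{k-m+r}\,\phi(x;y)=\sum_{i=0}^r(-1)^i\binom ri\alpha_i\ne0.
\]
Since $k-m+r\ge\ell$, it follows from \eqref{eq:recursion} that $\Delta_\ell\phi$ cannot vanish identically.
\end{proof}

Theorem~\ref{thm:upper} and Proposition~\ref{prop:lower} together prove Theorem~\ref{thm:main}.

\appendix
\section{The inequality of Bollob\'as and Scott}

We use the Bohnenblust--Hille inequality on the Boolean cube, due to Blei \cite{Ble01}; see also \cite[Theorem 1.1]{DMP19}. It states that if $F(\xi)=\sum_{|I|\le k}\widehat F(I)\prod_{i\in I}\xi_i$ is a real function on $\{\pm1\}^N$, then
\begin{equation}\label{eq:BH}
\Big(\sum_I|\widehat F(I)|^{\frac{2k}{k+1}}\Big)^{\frac{k+1}{2k}}\le B_k\max_\xi|F(\xi)|,
\end{equation}
where $B_k$ depends only on $k$. The idea of varying a placement by disjoint transpositions is taken from \cite{BS15}. Below we regard $\one_G$ as a function of $k$-sets.

\begin{proof}[Proof of Lemma~\ref{lem:BS}]
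Place $G$ and $H$ on $[n]$ by independent uniformly random bijections, and let $p,q$ be their densities. Put $N=\lfloor n/2\rfloor$ and $Q_i=\{2i-1,2i\}$ for $i\in[N]$. For $\xi\in\{\pm1\}^N$, let $\tau_\xi$ exchange the two points of each $Q_i$ with $\xi_i=-1$, and set
\[
F(\xi)=\sum_{|R|=k}\one_G(\tau_\xi R)\one_H(R)-pq\binom nk.
\]
Then $|F|\le\disc(G,H)$. The term indexed by $R$ depends only on the $\xi_i$ with $|R\cap Q_i|=1$, so $F$ has degree at most $k$. By H\"older's inequality and \eqref{eq:BH},
\begin{equation}\label{eq:sidon}
\sum_{|I|=r}|\widehat F(I)|\le B_k\,n^{(k-1)/2}\disc(G,H).
\end{equation}

Fix $I\subseteq[N]$ of size $r$, and condition on which vertices of $G$ and of $H$ occupy the points of $Q=\bigcup_{i\in I}Q_i$. Only the sets $R=A\cup T$, where $A$ is a transversal of $(Q_i)_{i\in I}$ and $T$ is a $(k-r)$-subset of $[n]\setminus Q$, contribute to $\widehat F(I)$. The conditional expectations of $\one_G(A\cup T)$ and $\one_H(A\cup T)$ do not depend on $T$; call them $\mu_G(A)$ and $\mu_H(A)$. Let $\sigma(A)=(-1)^{\sum_{v\in A}v}$. For uniformly random $\xi$, the transversal $\tau_\xi A$ is uniform, and $\prod_{i\in I}\xi_i=\sigma(A)\sigma(\tau_\xi A)$. So the conditional expectation of $\widehat F(I)=\E_\xi\big[F(\xi)\prod_{i\in I}\xi_i\big]$ is
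\[
2^{-r}\binom{n-2r}{k-r}\Big(\sum_A\sigma(A)\mu_G(A)\Big)\Big(\sum_A\sigma(A)\mu_H(A)\Big).
\]
The two sums are independent, and their absolute values have means $W_r(G)$ and $W_r(H)$. Hence
\[
\E\sum_{|I|=r}|\widehat F(I)|\ge2^{-r}\binom Nr\binom{n-2r}{k-r}W_r(G)W_r(H)=\Omega_k(n^k)\,W_r(G)W_r(H).
\]
Comparing this with \eqref{eq:sidon} proves the lemma.
\end{proof}

\end{document}
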